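\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\con}{\operatorname{\mathsf{con}}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\varM}{\mathsf{var}_{\mathbb M}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bV}{\mathbf V}
\newcommand{\bZ}{\mathbf Z}

\begin{document}

\title[The Zhang--Luo limit variety]{A short proof for the Zhang--Luo limit variety of aperiodic monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Luo showed that a certain monoid of order seven and its dual together generate a limit variety, and they determined its identities and its thirteen subvarieties. We give a short, self-contained proof of these results, including the absence of a finite basis. One sorting argument shows that every subvariety is determined by which of nine explicit identities it satisfies.
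\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

A variety is \textit{finitely based} if it can be defined by finitely many identities. A \textit{limit variety} is one that is not finitely based although each of its proper subvarieties is. By Zorn's lemma, any variety without a finite basis has a limit subvariety, so limit varieties are the minimal obstructions in the finite basis problem.

A monoid is \textit{aperiodic} if it has no nontrivial subgroup. Jackson~\cite{Jac05} found the first two limit varieties of aperiodic monoids. Zhang~\cite{Zha13} proved that there must be another, and Zhang and Luo~\cite{ZL19} exhibited one. Their example comes from the following semigroup~$A$, studied earlier by Lee and Zhang~\cite[Section~19]{LZ15}:
\[
\begin{array}{c|cccccc}
A & 0 & a & b & c & d & e \\ \hline
0 & 0 & 0 & 0 & 0 & 0 & 0 \\
a & 0 & 0 & 0 & 0 & 0 & a \\
b & 0 & 0 & 0 & 0 & 0 & b \\
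c & 0 & 0 & a & 0 & c & 0 \\
d & 0 & 0 & b & 0 & d & 0 \\
e & 0 & a & a & c & c & e
\end{array}
\]
Write $A^1$ for $A$ with an identity element adjoined, $B^1$ for the dual of $A^1$, and $\bZ=\varM\{A^1\times B^1\}$ for the monoid variety that they generate. Zhang and Luo's theorem is that $\bZ$ is a limit variety, with an explicit infinite identity basis and with the thirteen subvarieties shown in Figure~\ref{lattice}.

The proof in~\cite{ZL19} reduces words to canonical products of squares, proves that these are unique, and then examines the identities between canonical words. It quotes the non-finite basis property from~\cite{ZL16} and the lower part of the lattice from Lee~\cite{Lee08} and Lee and Li~\cite{LL11}. Sapir~\cite{Sap21} later gave a short proof of the non-finite basis property. Recently Gusev, Lee and Zhang~\cite[Proposition~4.9 and Remark~4.10]{GLZ26} determined the subvarieties of $\bZ$ independently of~\cite{ZL19}. Their argument rests on several earlier results, among them the analysis of a larger variety in the proof of Gusev and Sapir~\cite[Proposition~3.1]{GS22}.

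The aim of this paper is to prove the whole theorem directly, with no canonical forms and with no quoted result beyond the completeness of equational logic. The main step is Proposition~\ref{prop main}, which treats $\bZ$ and all its subvarieties at once. One side of an identity is turned into the other by inserting letters and interchanging adjacent letters. Each move follows either from a fixed set of identities or from one of nine further identities, and in the second case the required identity can be read off from the given one by deleting all but at most three letters.

The techniques are known. Sorting by adjacent interchanges is the method of critical pairs; see Jackson and Sapir~\cite{JS00} and Sapir~\cite[Lemma~3.4]{Sap15}. Gusev and Sapir~\cite[Section~3]{GS22} combine it with a preliminary balancing of blocks, and we follow that plan. The basis and the last four of the nine identities are essentially those of~\cite{ZL19}, and our final case division parallels \cite[Lemma~3.10]{ZL19}. The non-finite basis argument, which follows a word up to its exponents, is of the kind used by Lee~\cite{Lee12} and Sapir~\cite{Sap21}. The simplification comes from sorting in $\bZ$ itself, after each letter of a block has been made to occur there at least twice. Then only one kind of interchange needs attention, that of the last occurrence of one letter in a block with the first occurrence of another.

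Section~\ref{sec basis} contains the sorting argument and the identity basis. In Section~\ref{sec lattice} we list the subvarieties and conclude that $\bZ$ is a limit variety.

\section{Preliminaries}\label{sec prelim}

We use the standard notions of universal algebra~\cite{BS81}. Varieties and deductions are those of monoids unless stated otherwise, so the empty word $1$ may be substituted for a letter. The monoid variety and the semigroup variety generated by a monoid $F$ are denoted by $\varM\{F\}$ and $\var\{F\}$, respectively. The \textit{dual} of an identity is obtained by reversing both sides.

We write $\con(\bw)$ for the set of letters of a word $\bw$. A letter is \textit{simple} in $\bw$ if it occurs exactly once. If $t_1,\dots,t_m$ are the simple letters of $\bw$ from left to right, then
\[
\bw=\bw_0t_1\bw_1\cdots t_m\bw_m,
\]
and the possibly empty words $\bw_0,\dots,\bw_m$ are the \textit{blocks} of $\bw$. To \textit{restrict} an identity to a set of letters is to delete all other letters from both sides. Every restriction of an identity is a consequence of it.

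The lattice involves the following submonoids of $A^1$:
\begin{gather*}
T=\{1\},\qquad S=\{0,1\},\qquad N^1=\{0,1,a\},\qquad M^1=\{0,1,a,b,c\},\\
L^1=\{0,1,c,d\},\qquad R^1=\{0,1,b,d\},\qquad A_0^1=\{0,1,c,d,e\}.
\end{gather*}
It also involves the Rees quotient $B_0^1=A^1/\{0,a,c\}=\{0,1,b,d,e\}$ and the monoid $Q^1$, where
\[
Q=\langle f,g,h\mid f^2=f,\ fg=g,\ hf=h,\ fh=gf=hg=0\rangle=\{0,f,g,h,gh\}.
\]

\begin{lemma}\label{lem zero}
\begin{enumerate}
\item The nonzero idempotents are $1,d,e$ in $A^1$ and $1,f$ in $Q^1$. In either monoid, a product in which any other element occurs twice is~$0$.
\item In $A^1$, we have $de=0$, and any product with $d,e,d$ as a subsequence is~$0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the equality $de=0$ are read from the definitions. The table also shows that $drd\ne0$ only for $r\in\{1,d\}$, and that a product lies in $\{1,d\}$ only if all its factors do. This gives (2).
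\end{proof}

\section{An identity basis for $\var\{A^1\times B^1\}$}\label{sec basis}

Let $\Sigma$ consist of the identities
\begin{gather}
x^2\approx x^3,\qquad xtx\approx x^2tx\approx xtx^2,\label{double}\\
xytxsy\approx(xy)^2txsy,\quad ytxysx\approx yt(xy)^2sx,\quad xtysxy\approx xtys(xy)^2,\label{square}\\
xytxz_1^2\cdots z_n^2y\approx yxtxz_1^2\cdots z_n^2y,\qquad n\ge0,\label{right}\\
xz_1^2\cdots z_n^2ytxy\approx xz_1^2\cdots z_n^2ytyx,\qquad n\ge0.\label{left}
\end{gather}
Up to renaming letters, $\Sigma$ is closed under taking duals. The identities \eqref{double} allow any occurrence of a non-simple letter to be doubled, and this to be undone.

\begin{theorem}\label{thm basis}
The set $\Sigma$ is a basis for $\bZ$, and also for the semigroup variety $\var\{A^1\times B^1\}$.
\end{theorem}

The theorem is proved after Proposition~\ref{prop main}. Remark~\ref{rem basis} compares it with the basis in~\cite{ZL19}.

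\begin{lemma}\label{lem sound}
The monoids $A^1$, $B^1$ and $Q^1$ satisfy $\Sigma$.
\end{lemma}

\begin{proof}
By duality we need only consider $A^1$ and $Q^1$. Every letter other than $s,t$ is repeated on both sides of any identity of $\Sigma$ in which it appears. By Lemma~\ref{lem zero}(1), we may assume that these letters take nonzero idempotent values. Then \eqref{double} holds. So do the other identities if $x=y$, $x=1$ or $y=1$, since then $xy=yx=(xy)^2$.

There remains the case $\{x,y\}=\{d,e\}$ in $A^1$, in which every side of \eqref{square}--\eqref{left} is $0$ by Lemma~\ref{lem zero}(2). Indeed, all sides but the right sides of \eqref{right} and \eqref{left} have both $xyx$ and $yxy$ as subsequences. Each of these two right sides either has the subsequence $d,e,d$, or else begins and ends with $e$. In the latter event it ends in $dz_1^2\cdots z_n^2e$ with $z_i\in\{1,d,e\}$, or in $de$, and so is again $0$.
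\end{proof}

\begin{lemma}\label{lem rules}
The following identities are consequences of $\Sigma$:
\begin{enumerate}
\item $(xy)^2\approx xy^2x\approx yx^2y\approx(yx)^2$;
\item $x\bw\approx(xy)^2$, where $\bw$ is any word over $\{x,y\}$ in which $y$ is non-simple and some $y$ precedes some $x$;
\item $\bp xy\bq\approx\bp yx\bq$, provided that $\bp$ or $\bq$ has a factor that contains both $x$ and $y$ and no simple letter of $\bp xy\bq$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $n=0$ and $t=1$ in \eqref{right} and \eqref{left}, and use the symmetry between $x$ and $y$.

(2) The word $x\bw$ has a factor $xy^kx$ with $k\ge1$, and by \eqref{double} we may take $k=2$. By (1) and \eqref{double}, the factor $xy^2x\approx yx^2y$ absorbs $x$ and $y$ on either side.

(3) By duality and symmetry, we may assume that $\bq$ has a factor $xz_1\cdots z_ny$ in which the $z_i$ are non-simple letters of $\bp xy\bq$. Double the $z_i$, apply \eqref{right}, and undo the doubling.
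\end{proof}

Let $\Lambda$ consist of the following nine identities, arranged in six rows:
\[
\begin{array}{ll}
\lambda_1\colon\ x\approx1, & \\[2pt]
\lambda_2\colon\ x\approx x^2, & \\[2pt]
\lambda_3\colon\ xy\approx yx, & \\[2pt]
\lambda_4\colon\ xtx\approx x^2t, & \lambda_5\colon\ xtx\approx tx^2,\\[2pt]
\lambda_6\colon\ xsxtx\approx xstx, & \lambda_7\colon\ x^2y^2\approx(xy)^2,\\[2pt]
\lambda_8\colon\ xy^2tx\approx(xy)^2tx,\qquad & \lambda_9\colon\ xty^2x\approx xt(yx)^2.
\end{array}
\]
Duality interchanges $\lambda_4$ with $\lambda_5$ and $\lambda_8$ with $\lambda_9$, and fixes the others. For a variety $\bV$, let $\Lambda_\bV$ be the set of identities in $\Lambda$ that hold in $\bV$.

\begin{lemma}\label{lem rows}
Together with $\Sigma$, each identity in $\Lambda$ implies all those in later rows.
\end{lemma}

\begin{proof}
We use \eqref{double} and Lemma~\ref{lem rules}(1). Clearly $\lambda_1$ implies $\lambda_2$. Next, $\lambda_2$ gives $xy\approx(xy)^2\approx(yx)^2\approx yx$, and $\lambda_3$ implies $\lambda_4$. From $\lambda_4$ we get
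\[
xsxtx\approx x^3st\approx x^2st\approx xstx\quad\text{and}\quad x^2y^2\approx xy^2x\approx(xy)^2.
\]
Finally, $\lambda_6$ gives $xy^2tx\approx xy^2xtx\approx(xy)^2tx$, and $\lambda_7$ gives $xy^2tx\approx x^2y^2tx\approx(xy)^2tx$. The other implications between consecutive rows are dual to these.
\end{proof}

\begin{proposition}\label{prop main}
Every variety $\bV$ that satisfies $\Sigma$ is defined by $\Sigma\cup\Lambda_\bV$.
\end{proposition}

\begin{proof}
Write $\bw\equiv\bw'$ if $\bw\approx\bw'$ is a consequence of $\Sigma\cup\Lambda_\bV$. Given an identity $\bu\approx\bv$ of $\bV$, we must show that $\bu\equiv\bv$. We may at any time replace $\bu$ or $\bv$ by an $\equiv$-equivalent word, since the new identity still holds in $\bV$.

\smallskip
\noindent\textbf{Step 1: the simple letters.}
If $\bV$ satisfies $\lambda_1$, then $\bu\equiv\bv$. If not, then $\con(\bu)=\con(\bv)$, because a restriction $1\approx x^k$ with $k\ge1$ would give $\lambda_1$ by \eqref{double}. If $\bV$ now satisfies $\lambda_2$, and hence $\lambda_3$, then $\bu\equiv\bv$. If not, then $\bu$ and $\bv$ have the same simple letters, because a restriction $x\approx x^k$ with $k\ge2$ would give $\lambda_2$. If $\bV$ now satisfies $\lambda_3$, then $\bu\equiv\bv$ by $x^2\approx x^3$. If not, then restricting to pairs of simple letters shows that they come in the same order in $\bu$ and $\bv$. So we may assume that the decompositions into blocks are
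\[
\bu=\bu_0t_1\bu_1\cdots t_m\bu_m\quad\text{and}\quad\bv=\bv_0t_1\bv_1\cdots t_m\bv_m,
\]
and that $\bu$ and $\bv$ have the same non-simple letters.

\smallskip
\noindent\textbf{Step 2: balancing the blocks.}
Suppose that $x$ occurs in $\bu_i$ but not in $\bv_i$. We show that an $x$ can be inserted into $\bv_i$.

If $x$ occurs in $\bv$ on both sides of $\bv_i$, restrict $\bu\approx\bv$ to $\{x,t_i,t_{i+1}\}$ and multiply by $x$ at both ends. By \eqref{double}, the result is $xt_ixt_{i+1}x\approx xt_it_{i+1}x$. So $\bV$ satisfies $\lambda_6$, which inserts an $x$ anywhere between two others.

If $x$ occurs in $\bv$ only to the left of $\bv_i$, restrict to $\{x,t_i\}$ and multiply by $x$ on the left. By \eqref{double}, the result is $xt_ix\approx x^2t_i$. So $\bV$ satisfies $\lambda_4$. Double an $x$ in $\bv$ and use $\lambda_4$ to move the new copy into $\bv_i$. The remaining case is dual.

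By such insertions in both words we reach $\con(\bu_i)=\con(\bv_i)$ for all $i$. By doubling letters, we may then assume that, for every $i$, each letter of $\bu_i$ occurs equally often in $\bu_i$ and $\bv_i$, and \emph{at least twice} in each.

\smallskip
\noindent\textbf{Step 3: sorting the blocks.}
Match the $k$th occurrence of each letter in $\bu$ with its $k$th occurrence in $\bv$. If $\bu\ne\bv$, then two adjacent occurrences in $\bu$ come in the opposite order in $\bv$. They are occurrences of distinct letters $x,y$ in one block $\bu_i$. Interchanging them preserves the conditions of Step~2 and reduces the number of pairs that are ordered differently in $\bu$ and $\bv$. By induction on this number, it suffices to prove that
\begin{equation}\label{swap}
\bp\ba\,xy\,\bb\bq\equiv\bp\ba\,yx\,\bb\bq,
\end{equation}
where $\bu=\bp\bu_i\bq$ and $\bu_i$ is $\ba xy\bb$ or $\ba yx\bb$.

If $x$ and $y$ both occur in $\ba$, or both in $\bb$, then Lemma~\ref{lem rules}(3) applies. Otherwise, since each of them occurs in $\ba\bb$, we may name them so that $x$ occurs in $\ba$ but not in $\bb$, and $y$ in $\bb$ but not in $\ba$. The two occurrences are then the last $x$ and the first $y$ of the block. They are ordered differently in $\bu$ and $\bv$, so
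\begin{itemize}
\item[$(*)$] in one of $\bu_i,\bv_i$ every $x$ precedes every $y$, and in the other some $y$ precedes some $x$.
\end{itemize}
Moreover, by \eqref{double} and parts (3) and (1) of Lemma~\ref{lem rules},
\[
\bp\ba\,yx\,\bb\bq\equiv\bp\ba\,yxx\,\bb\bq\equiv\bp\ba\,xyx\,\bb\bq\equiv\bp\ba\,xy^2x\,\bb\bq\equiv\bp\ba\,(xy)^2\,\bb\bq.
\]
Hence \eqref{swap} is equivalent to
\begin{equation}\label{goal}
\bp\ba\,xy\,\bb\bq\equiv\bp\ba\,(xy)^2\,\bb\bq.
\end{equation}
We distinguish four cases, recalling that $\con(\bu_j)=\con(\bv_j)$ for all $j$.

\smallskip
\noindent\textbf{Case 1.} $y\in\con(\bp)$ and $x\in\con(\bq)$. The second identity in \eqref{square} gives \eqref{goal}.

\smallskip
\noindent\textbf{Case 2.} $y\notin\con(\bp)$ and $x\notin\con(\bq)$. By $(*)$, the restriction of $\bu\approx\bv$ to $\{x,y\}$ has one side $x^ky^\ell$ with $k,\ell\ge2$, and its other side is a word $\bw$ as in Lemma~\ref{lem rules}(2). Multiplying by $x$ on the left shows that $\bV$ satisfies $\lambda_7$. Now \eqref{goal} follows by doubling $x$ and $y$ and applying $\lambda_7$.

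\smallskip
\noindent\textbf{Case 3.} $y\notin\con(\bp)$ and $x\in\con(\bq)$. Let $j>i$ be least such that $x$ occurs in $\bu_j$. If $y$ occurs in $\bu_j$, then Lemma~\ref{lem rules}(3) gives \eqref{swap}. If $y$ occurs after $\bu_j$, then the first identity in \eqref{square} gives \eqref{goal}. Otherwise every $y$ precedes $t_j$. By $(*)$, the restriction of $\bu\approx\bv$ to $\{x,y,t_j\}$ then has the sides
\[
x^ky^\ell t_jx^r\quad\text{and}\quad\bw t_jx^r,
\]
with $k,\ell,r\ge2$ and $\bw$ as in Lemma~\ref{lem rules}(2). Multiplying by $x$ on the left shows that $\bV$ satisfies $\lambda_8$. As $x$ occurs in $\bq$, we obtain \eqref{goal} by doubling $y$ and applying $\lambda_8$.

\smallskip
\noindent\textbf{Case 4.} $y\in\con(\bp)$ and $x\notin\con(\bq)$. Reversing all words and interchanging the names $x$ and $y$ turns this into Case~3.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm basis}]
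By Lemma~\ref{lem sound}, $\bZ$ satisfies $\Sigma$. The substitution $x=e$, $y=d$, $t=b$ in $A^1$ gives the two sides of $\lambda_8$ the values $a$ and $0$. So $\lambda_8$ fails in $A^1$, and dually $\lambda_9$ fails in $B^1$. By Lemma~\ref{lem rows}, $\Lambda_\bZ$ is empty, and by Proposition~\ref{prop main}, $\Sigma$ is a basis for $\bZ$.

For the semigroup variety, it remains to see that deleting letters from an identity of $\Sigma$ leaves a trivial identity or a semigroup consequence of $\Sigma$. This is clear for \eqref{double}. In the other identities, deleting $x$ or $y$ leaves a trivial identity or a consequence of \eqref{double}. If both are kept, then deleting $z_i$ lowers $n$, and deleting $s$ or $t$ has the same effect, modulo \eqref{double}, as replacing it by a neighbouring $x$ or $y$.
\end{proof}

\begin{remark}\label{rem basis}
The basis in \cite[Theorem~3.1]{ZL19} consists of $\Sigma$, the identities in Lemma~\ref{lem rules}(1), the instance $(xy)^2x\approx(xy)^2$ of Lemma~\ref{lem rules}(2), and the identities
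\[
xy_1^2y_2^2\cdots y_n^2x\approx xy_1^2xy_2^2x\cdots y_n^2x,\qquad n\ge2.
\]
The latter hold in $A^1$, and dually in $B^1$. Indeed, we may assume that all values lie in $\{1,d,e\}$ and that $x\ne1$. Both sides are then $x$ if every $y_i$ is $1$ or $x$, and $0$ otherwise. So Theorem~\ref{thm basis} yields that basis too, and shows that its additional identities are redundant.
\end{remark}

\begin{remark}
Membership of a finite monoid $F$ in $\bZ$ can be decided in polynomial time. One checks \eqref{double} and \eqref{square}, and then checks \eqref{right} and \eqref{left} with $z_1^2\cdots z_n^2$ replaced by one variable ranging over the submonoid of $F$ generated by the squares.
\end{remark}

\section{Monoid subvarieties of $\var\{A^1\times B^1\}$}\label{sec lattice}

\begin{theorem}\label{thm lattice}
The variety $\bZ$ has exactly thirteen subvarieties. They are generated by the finite monoids in Figure~\ref{lattice} and are ordered as shown there.
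\end{theorem}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=1.4cm,y=0.68cm]
\draw (0,0)--(0,3)--(-1,4)--(1,6)--(-1,8)--(0,9);
\draw (0,3)--(1,4)--(-1,6)--(1,8)--(0,9);
\foreach \x/\y in {0/0,0/1,0/2,0/3,-1/4,1/4,0/5,-1/6,1/6,0/7,-1/8,1/8,0/9}
  \fill (\x,\y) circle (1.6pt);
\node[right] at (0.05,0) {$T$};
\node[right] at (0.05,1) {$S$};
\node[right] at (0.05,2) {$N^1$};
\node[right] at (0.15,2.9) {$M^1$};
\node[left] at (-1.05,4) {$L^1$};
\node[right] at (1.05,4) {$R^1$};
\node[right] at (0.35,5) {$B_0^1$};
\node[left] at (-1.05,6) {$A_0^1$};
\node[right] at (1.05,6) {$Q^1$};
\node[right] at (0.35,7) {$A_0^1\times Q^1$};
\node[left] at (-1.05,8) {$A^1$};
\node[right] at (1.05,8) {$B^1$};
\node[above] at (0,9.05) {$A^1\times B^1$};
\end{tikzpicture}
\caption{The subvarieties of $\bZ$, each labelled by a generator}\label{lattice}
\end{figure}

\begin{proof}
By Proposition~\ref{prop main}, subvarieties $\bV,\bV'$ of $\bZ$ satisfy $\bV\subseteq\bV'$ if and only if $\Lambda_\bV\supseteq\Lambda_{\bV'}$. By Lemma~\ref{lem rows}, $\Lambda_\bV$ is empty or consists of a nonempty part of one row together with all later rows. There are thirteen such sets, and under reverse inclusion they form the lattice in Figure~\ref{lattice}. The following table realizes each of them. Its monoids all lie in $\bZ$; for $Q^1$ this is by Lemma~\ref{lem sound} and Theorem~\ref{thm basis}.
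\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\text{monoid} & \text{satisfies} & \text{violates}\\ \hline
T & \lambda_1 & \\
S & \lambda_2 & \lambda_1\ (x=0)\\
N^1 & \lambda_3 & \lambda_2\ (x=a)\\
M^1 & \lambda_4,\lambda_5 & \lambda_3\ (x=c,\ y=b)\\
L^1 & \lambda_4 & \lambda_5\ (x=d,\ t=c)\\
R^1 & \lambda_5 & \lambda_4\ (x=d,\ t=b)\\
B_0^1 & \lambda_6,\lambda_7 & \lambda_4\ (x=d,\ t=b),\quad\lambda_5\ (x=e,\ t=b)\\
A_0^1 & \lambda_6 & \lambda_7\ (x=e,\ y=d)\\
Q^1 & \lambda_7 & \lambda_6\ (x=f,\ s=g,\ t=h)\\
A_0^1\times Q^1 & \lambda_8,\lambda_9 & \lambda_6,\lambda_7\\
A^1 & \lambda_9 & \lambda_8\ (x=e,\ y=d,\ t=b)\\
B^1 & \lambda_8 & \lambda_9\\
A^1\times B^1 & & \lambda_8,\lambda_9
\end{array}
\]
Only the middle column needs comment, and its first three entries are clear. In $\lambda_4,\dots,\lambda_9$, Lemma~\ref{lem zero}(1) lets us assume that $x$ and $y$ are nonzero idempotents, and the case $x=1$ is trivial. This settles $M^1$. In $L^1$ we have $dtd=dt$ for all $t$, and $R^1$ is dual to $L^1$. In $A_0^1$ and $B_0^1$ with $x\in\{d,e\}$, both sides of $\lambda_6$ are $x$ if $s,t\in\{1,x\}$, and $0$ otherwise. The identity $\lambda_7$ holds in $B_0^1$ and $Q^1$ because their idempotents commute. In $A^1$, the two sides of $\lambda_9$ agree if $y\in\{1,x\}$, and both are $0$ by Lemma~\ref{lem zero}(2) if $\{x,y\}=\{d,e\}$. The remaining lines follow from Lemma~\ref{lem rows} and duality.
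\end{proof}

In particular, $\varM\{A^1\}\wedge\varM\{B^1\}=\varM\{A_0^1\times Q^1\}$, so Figure~\ref{lattice} agrees with \cite[Figure~1]{ZL19}.

Let $\Sigma_n$ be the finite subset of $\Sigma$ in which \eqref{right} and \eqref{left} are taken with at most $n$ letters $z_i$.

\begin{lemma}\label{lem fb}
Each of $\Sigma_0\cup\{\lambda_8\}$ and $\Sigma_0\cup\{\lambda_9\}$ implies $\Sigma$.
\end{lemma}

\begin{proof}
By duality it suffices to treat $\lambda_8$. Note that Lemma~\ref{lem rules}(1) was deduced from $\Sigma_0$. By \eqref{double} and $\lambda_8$, the prefixes $xy$ and $yx$ of the two sides of \eqref{right} can be replaced by $(xy)^2$ and $(yx)^2$. Since $(xy)^2\approx(yx)^2$, this proves \eqref{right}.

Next, $\lambda_8$ gives $xz^2tx\approx xz^2xtx$. Use this to insert an $x$ after each of $z_1^2,\dots,z_n^2$ in turn, on both sides of \eqref{left}. The resulting identity follows from $xytxy\approx xytyx$, which is in $\Sigma_0$.
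\end{proof}

\begin{lemma}\label{lem nfb}
For no $n\ge0$ does $\Sigma_n$ imply $\Sigma$.
\end{lemma}

\begin{proof}
Put $m=n+2$, and let $W$ be the set of all words
\[
x_0^{k_0}x_1^{k_1}\cdots x_m^{k_m}x_0^{k_{m+1}},\qquad k_0,\dots,k_{m+1}\ge1,
\]
where $x_0,\dots,x_m$ are distinct letters. The consequence
\[
x_0x_1^2x_2^2\cdots x_m^2x_0\approx x_1x_0x_1x_2^2\cdots x_m^2x_0
\]
of \eqref{right} has only its left side in $W$. So it suffices to show that applying an identity of $\Sigma_n$ to a word $\bw\in W$ always gives a word in $W$.

Let $\bu$ be a side of that identity, and let $\theta$ be the substitution used, so that $\theta(\bu)$ is a factor of $\bw$. No factor $x_ix_j$ with $i\ne j$ occurs twice in $\bw$. Hence $\theta$ sends each repeated letter of $\bu$, that is, each letter other than $s,t$, to a possibly empty power of one letter. If the identity is in \eqref{double}, or if $\theta(xy)$ is a power of one letter, then at most one exponent of $\bw$ changes, and it stays positive.

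Suppose instead that $\theta(x)$ and $\theta(y)$ are nonempty powers of different letters. In $\bw$, only $x_0$ has occurrences separated by another letter. So neither $xyxy$ nor $yxyx$ is a subsequence of $\bu$, and $\bu$ must be the right side of \eqref{right} or \eqref{left}. By duality we may take
\[
\bu=y\cdot xtxz_1^2\cdots z_k^2\cdot y,\qquad k\le n.
\]
Since $\theta(x)$ separates the two copies of $\theta(y)$, these lie in the initial and final powers of $x_0$. Therefore $\theta(xtxz_1^2\cdots z_k^2)$ contains all of $x_1,\dots,x_m$. But $\theta(x)$ is a power of some $x_j$ with $j\ne0$, and hence so is $\theta(xtx)$. Thus $m\le k+1\le n+1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm limit}
The variety $\bZ=\varM\{A^1\times B^1\}$ is a limit variety.
\end{theorem}

\begin{proof}
If $\bZ$ had a finite basis, then by Theorem~\ref{thm basis} that basis would follow from some $\Sigma_n$. Then $\Sigma_n$ would imply $\Sigma$, contrary to Lemma~\ref{lem nfb}.

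Let $\bV$ be a proper subvariety of $\bZ$. By Proposition~\ref{prop main}, $\Lambda_\bV$ is nonempty, so by Lemma~\ref{lem rows} it contains $\lambda_8$ or $\lambda_9$. By Proposition~\ref{prop main} and Lemma~\ref{lem fb}, the finite set $\Sigma_0\cup\Lambda_\bV$ is a basis for $\bV$.
\end{proof}

Thus every proper subvariety of $\bZ$ is finitely based, finitely generated and has finitely many subvarieties. In other words, $\bZ$ is also an almost Cross variety.

\end{document}
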